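\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\range}{range}

\begin{document}

\title[Random matrices with dependent entries]{The smallest singular value of square random matrices with dependent entries}
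\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ random matrix with bounded integer entries. Suppose that no entry, conditioned on all the others, takes a single value with probability greater than $b<1$. Nothing else is assumed about the joint distribution. We prove that $A$ is singular with probability at most $Ce^{-cn}$, and more generally that
$$
\Prob\{\sigma_n(A)\le n^{-u}\}\le Ce^{-cu}+Ce^{-cn},\quad u\ge0 .
$$
For such entries, this removes independence from the exponential singularity bound of Kahn, Koml\'os and Szemer\'edi and from its inhomogeneous version due to Livshyts, Tikhomirov and Vershynin. The result covers Gibbs measures with interactions of any range, at any temperature, and it justifies Girko's Hermitization for all of them.

The Littlewood--Offord inequality is false in this generality. We use instead the arithmetic of cokernels. A concentrated row forces a short integer kernel vector. Such a vector places one column in a sublattice of very large index, and there are few candidates for this sublattice because a determinant has few small divisors.
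\end{abstract}

\maketitle

\section{Introduction}

How much randomness does a square matrix need in order to be invertible, with an inverse of moderate norm? For an $n\times n$ matrix $A$ this is a question about the smallest singular value
$$
\sigma_n(A)=\min_{|x|=1}|Ax|,
$$
which vanishes if $A$ is singular and equals $1/\|A^{-1}\|$ otherwise.

For independent entries the answer is by now very precise. Koml\'os \cite{Kom} proved that a Bernoulli matrix is singular with probability $o(1)$, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved that this probability is exponentially small. The exact rate was found by Tikhomirov \cite{Tikh}, and the exact asymptotics by Hu, Song and Wu \cite{HSW}; see also \cite{JSS}. On the quantitative side, Tao and Vu \cite{TV09} obtained polynomial lower bounds on $\sigma_n$ for discrete matrices. Rudelson and Vershynin \cite{RV} showed that
\begin{equation}\label{eq: RV}
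\Prob\{\sigma_n(A)\le \e/\sqrt n\}\le C\e+2e^{-cn},\quad \e\ge0,
\end{equation}
for i.i.d.\ sub-gaussian entries. Livshyts, Tikhomirov and Vershynin \cite{LTV} extended \eqref{eq: RV} to independent, uniformly anti-concentrated entries with different distributions, assuming $\E\|A\|_\HS^2=O(n^2)$. For singularity alone no moment assumption is needed \cite{HKS}, and there are analogues for symmetric matrices with independent upper triangle \cite{CJMS,LYY}.

Independence is the assumption that remains. Discrete matrices with dependent entries have been treated one model at a time, using the symmetries of the model. Examples are regular digraphs \cite{Cook,LLTTY}, rows with a fixed sum \cite{Ng}, and exchangeable entries \cite{ACW}. For general correlations one usually assumes that certain conditional laws have densities, as in \cite{AK}. This paper shows that for discrete matrices independence can be dropped altogether. It is enough that each entry stays random when the others are known.

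We work with Gaussian integers $\OO=\Z[{\bf i}]$, so as to allow complex shifts. For a set $S$ of positions, $A_S$ is the collection of entries in these positions.

\begin{definition}\label{def: admissible}
Let $b\in(0,1)$ and $K\ge1$. An $n\times n$ random matrix $A$ is \emph{$(b,K)$-admissible} if
\begin{itemize}
\item[(a)] its entries belong to $\OO$;
\item[(b)] there are deterministic numbers $M_{ij}$ with $|M_{ij}|\le n^K$ and $|A_{ij}-M_{ij}|\le K$ almost surely;
\item[(c)] for every set $S$ of positions that lies in one row or in one column,
$$
\max_a\Prob\{A_S=a\mid A_{S^c}\}\le Kb^{\sharp S}\quad\text{almost surely}.
$$
\end{itemize}
\end{definition}

By the chain rule, (c) follows from the one-site condition
\begin{equation}\label{eq: one site}
\max_a\Prob\{A_{ij}=a\mid \text{all other entries}\}\le b ,
\end{equation}
a form of the \emph{finite energy} condition of statistical mechanics \cite{NS}. At the cost of increasing $K$, condition \eqref{eq: one site} may fail at a bounded number of positions in each row and column, for instance on the diagonal. Our main result is the following.

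\begin{theorem}[Main]\label{thm: main}
Let $A$ be an $n\times n$ $(b,K)$-admissible matrix. Then
$$
\Prob\{\sigma_n(A)\le n^{-u}\}\le Ce^{-cu}+Ce^{-cn},\quad u\ge0 .
$$
In particular, $A$ is singular with probability at most $Ce^{-cn}$. Here $C,c>0$ depend only on $b$ and $K$.
\end{theorem}

For example, the theorem applies to \emph{every} probability measure on $\{\pm1\}^{n\times n}$ for which flipping one entry changes the probability of a matrix by at most a constant factor. This includes Ising models with arbitrary couplings and fields whose total strength at each site is bounded, at any fixed temperature. The theorem also applies to dense directed exponential random graphs with fixed parameters. When interactions have bounded range, one can sometimes recover independence by conditioning on most of the entries, but there is no such reduction in general. We know of no earlier result that gives even a singularity bound $o(1)$ under \eqref{eq: one site}. The exponential order is optimal, as i.i.d.\ signs show.

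Theorem~\ref{thm: main} will be deduced from a bound on distances. Denote the rows of $A$ by $A^1,\dots,A^n$, and let $H_i$ be the span of all rows except $A^i$.

\begin{theorem}[Distances]\label{thm: dist}
Let $A$ be as in Theorem~\ref{thm: main}. Then for every $i\le n$,
$$
\Prob\{\dist(A^i,H_i)\le n^{-u}\}\le Ce^{-cu}+Ce^{-cn},\quad u\ge0 .
$$
\end{theorem}

This is proved together with an estimate of the determinant. For bounded entries the exponent $1/2$ in it is optimal, by Hadamard's inequality.

\begin{theorem}[Determinant]\label{thm: det}
Let $A$ be as in Theorem~\ref{thm: main} and let $\e>0$. Then $|\det A|\ge n^{(1/2-\e)n}$ with probability at least $1-Ce^{-cn}$, where $C,c>0$ depend only on $b$, $K$ and $\e$.
\end{theorem}

Bounds on $\sigma_n$ are the usual obstacle in Girko's approach to the eigenvalues of non-Hermitian matrices; see \cite{BC}. Theorem~\ref{thm: main} removes this obstacle for all bounded admissible ensembles.

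\begin{theorem}[Eigenvalues]\label{thm: eig}
Fix $b$ and $K$. Let $A_n$ be $n\times n$ $(b,K)$-admissible matrices with entries bounded by $K$, and put $X_n=n^{-1/2}A_n$. Suppose that for every $z\in\C$ the empirical distribution of the singular values of $X_n-zI$ converges weakly in probability to a deterministic probability measure $\nu_z$. Then $U(z)=\int\log s\,d\nu_z(s)$ is locally integrable, and the empirical distribution of the eigenvalues of $X_n$ converges weakly in probability to $\frac1{2\pi}\Delta U$.
\end{theorem}

It is essential in \eqref{eq: one site} to condition on all other entries. Conditioning only on the past, as for the semi-random sources of Santha and Vazirani \cite{SV}, is not enough for the bound on $\sigma_n$.

\begin{proposition}\label{prop: past}
There are $n\times n$ random sign matrices $A$ with the following two properties. Every entry, conditioned on those that precede it in the row-by-row order, takes each of the values $\pm1$ with probability at least $1/4$. Yet $\sigma_n(A)\le\exp(-cn/\log n)$ with probability $1-o(1)$.
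\end{proposition}

Let us describe the proof of Theorem~\ref{thm: dist}. In \cite{RV,LTV} one shows that the normal vector $v$ of $H_i$ has no arithmetic structure. This is done by a union bound in which the size of a net is balanced against a Littlewood--Offord estimate for each row. No such estimate is available here. Indeed, let $n$ be even and give $x\in\{\pm1\}^n$ a probability proportional to $\exp(-|\sum_jx_j|)$. This law satisfies \eqref{eq: one site} with an absolute constant $b$. Nevertheless $\sum_jx_j=0$ with probability at least $\tanh 1>3/4$, while for independent signs the probability is $O(n^{-1/2})$.

We measure $v$ by its \emph{height}, that is, by its Euclidean norm after it is scaled to a primitive integer vector. The first step is deterministic in $H_i$: if the remaining row is very close to $H_i$ with probability more than $Kb^m$, then the height is $n^{O(m)}$.

The second step shows that the height is at least $n^{\delta n}$. The maximal minors of the $(n-1)\times n$ matrix of the other rows are $\pm\tau v_j$, where $\tau$ is their greatest common divisor. If the minors are large and $v$ is short, then $\tau$ is very large. Delete a column $j$, and call the remaining square matrix $B$. In the cokernel of $B$, the deleted column is annihilated by $v_j$. For a suitable $j$, this places the column in a sublattice of index $n^{cn}$ that is determined by $B$ and $v_j$. For each fixed sublattice this has probability $e^{-cn}$. There are far too many conceivable values of $v_j$ for a union bound. But $v_j$ \emph{divides} $\det B$, and $\det B$ has only $e^{\e n}$ divisors of modulus at most $n^{\delta n}$, where $\e\to0$ as $\delta\to0$.

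Finally, we show that the minors are large by running the same two steps inductively along the last rows. No Fourier analysis is used, so we also obtain a new proof of the theorem of \cite{KKS}.

Several ingredients are borrowed. Lemma~\ref{lem: odlyzko} is Odlyzko's argument \cite{Od}. Maximal dissociated sets, as in Lemma~\ref{lem: relations}, are a standard tool of inverse Littlewood--Offord theory \cite{TV09}. In Lemma~\ref{lem: sparse} we consider only the primes dividing a minor that has already been exposed. This is the idea of Ekedahl's sieve \cite{Ek}, and it was used for random integer matrices by Nguyen and Wood \cite{NW}. Estimating a determinant as a product of distances follows \cite{TV06}. The passage from distances to $\sigma_n$ is due to \cite{RV}.

Section~\ref{s: prelim} collects the consequences of admissibility that we need. The two steps above are carried out in Sections~\ref{s: height} and~\ref{s: lattices}. In Section~\ref{s: dist} we combine them to prove Theorems~\ref{thm: dist} and~\ref{thm: det}, and in Section~\ref{s: main} we deduce Theorem~\ref{thm: main}. Section~\ref{s: rest} contains the proofs of Theorem~\ref{thm: eig} and Proposition~\ref{prop: past}.

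\begin{remark}
Theorem~\ref{thm: main} does not contain \eqref{eq: RV}. Our entries are lattice-valued with bounded fluctuations, and our bound on $\Prob\{\sigma_n\le\e\}$ has the form $C\e^{c/\log n}+Ce^{-cn}$. We do not know whether the factor $1/\log n$ can be removed. Symmetric matrices violate (c) and are not covered.
\end{remark}

\section{Preliminaries}\label{s: prelim}

We write $|x|$ for the Euclidean norm, $\langle x,y\rangle$ for the Hermitian inner product, and $x\cdot y=\sum_jx_jy_j$. The cardinality of $I$ is $\sharp I$. Unless stated otherwise, constants depend only on $b$ and $K$. We always assume that $n$ is large, which we may do by increasing $C$ in the theorems. We often use the bound $\sum_{i\le d}\binom mi\le(em/d)^d$ for $0<d\le m$.

The ring $\OO$ is a principal ideal domain, and its nonzero elements have modulus at least $1$. We fix one generator $\pi$ of each nonzero prime ideal and call these generators primes. The exponent of $\pi$ in $a$ is $\val_\pi a$, with $\val_\pi0=\infty$. A vector is \emph{primitive} if no prime divides all its coordinates. Let $B$ be a nonsingular $t\times t$ matrix over $\OO$. By the Smith normal form, the cokernel $G=\OO^t/B\OO^t$ has $|\det B|^2$ elements. It is the direct sum of its primary parts $G_\pi$, and $\sharp G_\pi=|\pi|^{2\val_\pi\det B}$.

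Throughout, $A$ is $(b,K)$-admissible and
$$
L=K+3,\qquad \DD=\{d\in\OO:\ |d|\le2K\},\qquad Q=\lfloor4K^2\rfloor!\,.
$$
Every nonzero $d\in\DD$ divides $|d|^2$ and hence divides $Q$. We write $\DD^J$ for the set of vectors with coordinates in $\DD$ that vanish outside $J$. The entries of $A$ are bounded by $2n^K$, so $\|A\|_\HS\le n^L$ and all minors of $A$ have modulus at most $n^{Ln}$. In particular, a nonzero minor has at most $n^2$ prime factors, counted with multiplicity.

\subsection{Spread vectors}

Call a random vector $Y$ in $\OO^t$ \emph{spread} if any two of its possible values differ by an element of $\DD^{[t]}$, and
$$
\max_a\Prob\{Y_J=a\mid Y_{J^c}\}\le Kb^{\sharp J}\quad\text{for all }J\subset[t].
$$
By the tower property, any part of a row or of a column of $A$ is spread, even after conditioning on an arbitrary set of entries outside that part. This is the only way in which admissibility will be used, apart from the bound on the entries.

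\begin{lemma}\label{lem: separation}
Let $Y$ be spread and let $\EE\subset\OO^t$. If $\EE-\EE$ contains no nonzero element of $\DD^J$, then $\Prob\{Y\in\EE\}\le Kb^{\sharp J}$.
\end{lemma}

\begin{proof}
Given $Y_{J^c}$, the possible values of $Y$ differ by elements of $\DD^J$. So at most one of them lies in $\EE$.
\end{proof}

\begin{lemma}[Short relations]\label{lem: relations}
Let $Y$ be spread and suppose that $\Prob\{Y\in\EE\}>Kb^m$. Then there are a set $J$ with $\sharp J<m$ and vectors
$$
f_j\in(\EE-\EE)\cap\DD^{J\cup\{j\}}\quad\text{with}\quad f_j(j)\ne0,\qquad j\in[t]\setminus J .
$$
\end{lemma}

\begin{proof}
Take a maximal set $J$ satisfying the hypothesis of Lemma~\ref{lem: separation}. That lemma gives $\sharp J<m$, and maximality gives the vectors $f_j$.
\end{proof}

\begin{lemma}\label{lem: odlyzko}
Let $\mathbb F$ be either $\C$ or $\OO/\pi\OO$ with $\pi\nmid Q$. Let $B$ be a $t\times s$ submatrix of $A$ with $s\le t$. Conditionally on any entries outside $B$, the rank of $B$ over $\mathbb F$ is less than $s$ with probability at most $sKb^{t-s}$.
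\end{lemma}

\begin{proof}
If the rank is less than $s$, some column lies in the span $W\subset\mathbb F^t$ of the others. Condition on those others. There is a set $J$ of $t-s$ coordinates with $W\cap\mathbb F^J=\{0\}$. Nonzero elements of $\DD$ are nonzero in $\mathbb F$, so Lemma~\ref{lem: separation} applies. Now sum over the $s$ columns.
\end{proof}

\subsection{Distance to a subspace of large codimension}

\begin{lemma}\label{lem: codim}
Let $Y\in\OO^n$ be spread, and let $H\subset\C^n$ be a fixed subspace of codimension at least $k\ge1$. Then
$$
\Prob\{\dist(Y,H)<c_0k/\sqrt n\}\le Kb^{k/4},
$$
where $c_0>0$ depends only on $b$.
\end{lemma}

\begin{proof}
Put $l=\lceil k/2\rceil$ and $\beta=\frac12\sqrt{k/(2n)}$. We choose indices $j_1,\dots,j_l$ one by one. Let $\Pi_r$ be the orthogonal projection onto the complement of $H+\Span(e_{j_1},\dots,e_{j_{r-1}})$. Its rank is at least $k/2$, so we can choose $j_r$ with $|\Pi_re_{j_r}|\ge2\beta$. The vectors $q_r=\Pi_re_{j_r}/|\Pi_re_{j_r}|$ are orthonormal and orthogonal to $H$, and
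$$
|\langle e_{j_r},q_r\rangle|\ge2\beta,\qquad \langle e_{j_s},q_r\rangle=0\quad\text{for }s<r .
$$

For $S\subset[l]$ let $\EE_S=\{y\in\OO^n:\ |\langle y,q_r\rangle|<\beta\text{ for all }r\in S\}$. Suppose that two distinct points $y,y'\in\EE_S$ differ only in the coordinates $j_r$ with $r\in S$. For the largest $r$ at which they differ we get $|\langle y-y',q_r\rangle|\ge2\beta$, a contradiction. Lemma~\ref{lem: separation} therefore gives $\Prob\{Y\in\EE_S\}\le Kb^{\sharp S}$.

Let $\alpha\in(0,1)$. If $\dist(Y,H)^2<\alpha l\beta^2$, then $Y\in\EE_S$ for some $S$ with $\sharp S\ge(1-\alpha)l$. This has probability at most $K\big((e/\alpha)^\alpha b^{1-\alpha}\big)^l$, which is at most $Kb^{l/2}$ if $\alpha=\alpha(b)$ is small. The lemma follows with $c_0=\sqrt\alpha/4$.
\end{proof}

\section{Height and anti-concentration}\label{s: height}

Consider a $t\times(t+1)$ matrix over $\OO$ of rank $t$. Its kernel contains a primitive vector, which is unique up to a unit. The Euclidean norm of this vector is the \emph{height} of the matrix. It is the smallest norm of a nonzero kernel vector in $\OO^{t+1}$.

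In this section we show that large height prevents a spread vector from being close to the row space.

\begin{proposition}\label{prop: height}
Let $t<n$, and let $T$ be a deterministic $t\times n$ matrix over $\OO$ with entries bounded by $2n^K$ and row space $H$. Let $m\ge1$ be an integer. Suppose that $T$ has a $t\times(t+1)$ submatrix of rank $t$ and height greater than $n^{Lm}$. Then every spread vector $Y\in\OO^n$ satisfies
$$
\Prob\{\dist(Y,H)\le n^{-3Lm}\}\le Kb^m .
$$
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem: relations} there are a set $J$ of size $r\le m-1$ and vectors $f_j\in\DD^{J\cup\{j\}}$, $j\notin J$, with $f_j(j)\ne0$ and $\dist(f_j,H)\le2n^{-3Lm}$. Define a linear map $U:\C^J\to\C^n$ by
$$
(Ux)_l=Qx_l\quad(l\in J),\qquad
(Ux)_j=-\frac{Q}{f_j(j)}\sum_{l\in J}f_j(l)\,x_l\quad(j\notin J).
$$
If $J$ is empty, its range is $\{0\}$. The map $U$ is injective, and its entries lie in $\OO$ and are bounded by $2KQ$. Hence $\|U\|_\HS\le n^L$ and $\|TU\|_\HS\le n^L$.

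\medskip
{\bf Step 1. The approximate relations are exact.}
We claim that $\ker T\subset\range U$.

The product of the squares of the nonzero singular values of $TU$ is a sum of squared moduli of minors, and thus a positive integer. There are at most $r$ such singular values and each is at most $n^L$. So each is at least $n^{-Lr}$.

Let $v\in\ker T$ be a unit vector. Since $h\cdot v=0$ for all $h\in H$, we have $|f_j\cdot v|\le2n^{-3Lm}$. Put $x=v_J/Q$. Then $v-Ux$ vanishes on $J$, and its $j$-th coordinate is $(f_j\cdot v)/f_j(j)$ for $j\notin J$. Thus
$$
|v-Ux|\le\eta:=2\sqrt n\,n^{-3Lm},\qquad |TUx|\le n^L\eta .
$$
By the bound on singular values, there is $x'\in\ker TU$ with $|x-x'|\le n^{L(r+1)}\eta$. Therefore
$$
|v-Ux'|\le\eta+n^{L(r+2)}\eta\le2n^{2Lm}\eta<1 .
$$
So every unit vector in $\ker T$ is at distance less than $1$ from the subspace $\ker T\cap\range U$. This subspace must then be all of $\ker T$, and the claim follows. In particular $r\ge1$.

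\medskip
{\bf Step 2. A short kernel vector.}
Let $I$ be the set of columns of the given submatrix. The vectors of $\ker T$ supported on $I$ form a line. By Step 1, the system
$$
TUx=0,\qquad (Ux)_l=0\quad(l\notin I)
$$
in $r$ unknowns has rank $r-1$. Each equation has a coefficient vector in $\OO^J$ of norm at most $n^L$. Choose $r-1$ independent equations, and let $x$ be the vector of their signed maximal minors. Then $x$ is a nonzero solution in $\OO^J$, and $|x|\le n^{L(r-1)}$ by the Cauchy--Binet formula and Hadamard's inequality. The vector $Ux\in\OO^n$ is a nonzero kernel vector supported on $I$, of norm at most $n^{Lr}$. This contradicts the assumption on the height.
\end{proof}

\section{Anti-concentration on sublattices}\label{s: lattices}

The following theorem is the heart of the paper.

\begin{theorem}[Large minors force large height]\label{thm: key}
There are $\delta,c_1>0$ with the following property. Let $T$ be a $t\times(t+1)$ submatrix of $A$ in a fixed position, where $n/2\le t<n$. Then with probability at least $1-e^{-c_1n}$, either all $t\times t$ minors of $T$ have modulus less than $n^{n/8}$, or the height of $T$ is greater than $n^{\delta n}$.
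\end{theorem}

We need three lemmas. The first says that a spread vector avoids a sublattice of large index, provided that the sublattice contains a basis of $\C^t$ of polynomial size.

\begin{lemma}\label{lem: index}
Let $t\le n$, and let $B$ be a nonsingular $t\times t$ matrix over $\OO$ with entries bounded by $2n^K$. Let $\Lambda$ be an $\OO$-module with $B\OO^t\subset\Lambda\subset\OO^t$ and
$$
\sharp(\OO^t/\Lambda)>(2K)^{2n}n^{2Lm}.
$$
Then $\Prob\{Y\in\Lambda\}\le Kb^m$ for every spread vector $Y\in\OO^t$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem: relations} gives a set $J$ with $\sharp J<m$ and vectors $f_j\in\Lambda$, $j\notin J$. These vectors are linearly independent. Complete them to a basis of $\C^t$ by $\sharp J$ columns of $B$. With the coordinates in $J$ listed last, this basis forms a matrix
$$
\begin{pmatrix}D&B_1\\ F&B_2\end{pmatrix},
$$
where $D$ is diagonal with nonzero diagonal entries in $\DD$, and $F$ has entries in $\DD$. Its determinant is $\det D\cdot\det(B_2-FD^{-1}B_1)$. The matrix $B_2-FD^{-1}B_1$ has order $\sharp J$ and entries bounded by $2n^K(1+2Kn)$, so its columns have norm at most $n^L$. Hence the determinant has modulus at most $(2K)^nn^{Lm}$. The basis generates a submodule of $\Lambda$, of index at most $(2K)^{2n}n^{2Lm}$ in $\OO^t$. This is a contradiction.
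\end{proof}

The second lemma says that kernel vectors are not sparse modulo any prime. The primes dividing $Q$ need a separate treatment, since the entries may be constant modulo such a prime.

\begin{lemma}\label{lem: sparse}
There is $\theta>0$ with the following property. Let $T$ be as in Theorem~\ref{thm: key}. With probability at least $1-e^{-cn}$, every primitive $v$ with $Tv=0$ satisfies
$$
\sharp\{j:\ \val_\pi v_j\le\val_\pi Q\}\ge\theta n\quad\text{for every prime }\pi .
$$
\end{lemma}

\begin{proof}
Let $s=\lceil\theta n\rceil$. Suppose that the conclusion fails for $v$ and $\pi$, and put $q=\pi^{1+\val_\pi Q}$. Then there is a set $S$ of $s$ indices such that $q$ divides $v_j$ for all $j\notin S$. If $T_S$ is formed by the columns in $S$, then $w=v_S$ satisfies
\begin{equation}\label{eq: sparse}
T_Sw\equiv0\pmod q,\qquad w\not\equiv0\pmod\pi .
\end{equation}
We fix $S$ and bound the probability that \eqref{eq: sparse} has a solution for some $\pi$.

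Consider first the primes dividing $Q$. There are boundedly many, and for each there are at most $Q^{4s}$ choices of $w$ modulo $q$. Fix $\pi$ and $w$, and choose $j$ with $\pi\nmid w_j$. Given the other columns, \eqref{eq: sparse} determines column $j$ modulo $q$. No nonzero element of $\DD$ is divisible by $q$, so by Lemma~\ref{lem: separation} the probability is at most $Kb^t$.

For the remaining primes $q=\pi$, and \eqref{eq: sparse} says that $T_S$ has rank less than $s$ modulo $\pi$. Split $T_S$ into an upper part $T'$ and a lower part $T''$, each with at least $\lfloor n/4\rfloor$ rows. Put $p=sKb^{\lfloor n/4\rfloor-s}$. By Lemma~\ref{lem: odlyzko}, $T'$ has a nonzero $s\times s$ minor with probability at least $1-p$. Condition on such a $T'$ and fix this minor. The prime $\pi$ must divide it, which leaves at most $n^2$ primes. For each of them, $T''$ has rank less than $s$ modulo $\pi$ with conditional probability at most $p$, again by Lemma~\ref{lem: odlyzko}.

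Summing over $S$, we bound the probability of failure by
$$
\binom ns\Big(CQ^{4s}b^{n/2}+(n^2+1)p\Big).
$$
This is at most $e^{-cn}$ if $\theta$ is small enough.
\end{proof}

\begin{lemma}[Few small divisors]\label{lem: divisors}
Let $0<\delta<1$, and let $\Delta\in\OO$ satisfy $0<|\Delta|\le n^{Ln}$. Up to units, $\Delta$ has at most
$$
(n^2+1)^{9\sqrt n}\,(eL/\delta)^{4\delta n}
$$
divisors of modulus at most $n^{\delta n}$.
\end{lemma}

\begin{proof}
There are at most $9\sqrt n$ primes with $|\pi|\le n^{1/4}$, and each has exponent at most $n^2$ in $\Delta$. This accounts for the first factor. Counted with multiplicity, $\Delta$ has at most $4Ln$ other prime factors, and a divisor of modulus at most $n^{\delta n}$ contains at most $4\delta n$ of them. This accounts for the second factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: key}]
Let $\theta$ be given by Lemma~\ref{lem: sparse}. Choose $\delta\in(0,1/40]$ so small that
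\begin{equation}\label{eq: delta}
(eL/\delta)^{4\delta}\le b^{-\theta/(26L)} .
\end{equation}
Let $Y_j$ be the $j$-th column of $T$, and let $B_j$ be the square matrix formed by the other columns.

\medskip
{\bf Step 1. A small family of sublattices.}
If $\det B_j\ne0$, define for nonzero $N\in\OO$
$$
\Lambda_j(N)=\{y\in\OO^t:\ Ny\in B_j\OO^t\}.
$$
Let $\mathcal F_j$ be the family of those $\Lambda_j(N)$ for which
$$
N\mid\det B_j,\qquad |N|\le n^{\delta n},\qquad \sharp\big(\OO^t/\Lambda_j(N)\big)\ge n^{\theta n/6}.
$$
If $\det B_j=0$, let $\mathcal F_j$ be empty. The family $\mathcal F_j$ is determined by $B_j$. By Lemma~\ref{lem: divisors} and \eqref{eq: delta}, it has at most $e^{o(n)}b^{-\theta n/(26L)}$ members.

Conditionally on $B_j$, the vector $Y_j$ is spread. Each member of $\mathcal F_j$ satisfies the hypothesis of Lemma~\ref{lem: index} with $m=\lfloor\theta n/(13L)\rfloor$. A union bound gives
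\begin{equation}\label{eq: family}
\Prob\{Y_j\in\Lambda\text{ for some }j\text{ and some }\Lambda\in\mathcal F_j\}
\le n\,e^{o(n)}b^{-\theta n/(26L)}Kb^m\le e^{-cn}.
\end{equation}

\medskip
{\bf Step 2. Small height puts a column in the family.}
Suppose that the conclusion of Lemma~\ref{lem: sparse} holds, that some $t\times t$ minor of $T$ has modulus at least $n^{n/8}$, and that the primitive kernel vector $v$ has $|v|\le n^{\delta n}$. It suffices to show that the event in \eqref{eq: family} occurs.

The vector of signed maximal minors of $T$ lies in the kernel. So there is $\tau\in\OO$ with
$$
\det B_j=\pm\tau v_j\quad\text{for all }j,\qquad |\tau|\ge n^{n/8-\delta n}\ge n^{n/10}.
$$
For each $j$ put
$$
\mathcal P_j=\{\pi:\ \val_\pi v_j\le\val_\pi Q\},\qquad
\tau_j=\prod_{\pi\in\mathcal P_j}|\pi|^{\val_\pi\tau}.
$$
Every prime belongs to at least $\theta n$ of the sets $\mathcal P_j$. Hence $\sum_j\log\tau_j\ge\theta n\log|\tau|$. There are at most $n$ indices, so we can fix $j$ with $\tau_j\ge n^{\theta n/10}$. The set $\mathcal P_j$ is then nonempty, so $v_j\ne0$ and $\det B_j\ne0$.

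Take $N=v_j$. Then $N$ divides $\det B_j$ and $|N|\le n^{\delta n}$. The equation $Tv=0$ gives $NY_j\in B_j\OO^t$, that is, $Y_j\in\Lambda_j(N)$.

It remains to estimate the index. Let $G=\OO^t/B_j\OO^t$, so that $\OO^t/\Lambda_j(N)$ is isomorphic to $NG$. Each $G_\pi$ is generated by $t$ elements, and so for $\pi\in\mathcal P_j$,
$$
\sharp(NG_\pi)\ge\sharp G_\pi\cdot|\pi|^{-2t\val_\pi N}\ge|\pi|^{2\val_\pi\tau-2t\val_\pi Q}.
$$
Multiplying over $\pi\in\mathcal P_j$, we get
$$
\sharp(NG)\ge\tau_j^2\,Q^{-2n}\ge n^{\theta n/5}Q^{-2n}\ge n^{\theta n/6}.
$$
Thus $\Lambda_j(N)\in\mathcal F_j$, as required.
\end{proof}

\section{Proof of Theorems \ref{thm: dist} and \ref{thm: det}}\label{s: dist}

We expose the rows one at a time. Let $A^{[t]}$ be the matrix of the first $t$ rows, and put
$$
d_t=\dist\big(A^t,\Span(A^1,\dots,A^{t-1})\big),\qquad V_t=d_1\cdots d_t .
$$
Then $V_n=|\det A|$. By the Cauchy--Binet formula, $V_t^2$ is the sum of the squared moduli of the $t\times t$ minors of $A^{[t]}$.

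Let $\delta$ and $c_1$ be given by Theorem~\ref{thm: key}, and put $m_0=\lfloor\delta n/L\rfloor$. Call an index $t<n$ \emph{good} if $A^{[t]}$ has a $t\times(t+1)$ submatrix of rank $t$ and height greater than $n^{\delta n}$. This property depends only on $A^{[t]}$. By Proposition~\ref{prop: height}, on the event that $t$ is good we have
\begin{equation}\label{eq: good}
\Prob\{d_{t+1}\le n^{-3Lm}\mid A^{[t]}\}\le Kb^m,\qquad m=1,\dots,m_0 .
\end{equation}
Theorem~\ref{thm: key} says that a large volume $V_t$ makes $t$ good, and \eqref{eq: good} says that a good $t$ keeps the volume large. The next proposition closes this loop.

\begin{proposition}\label{prop: loop}
For every $\e\in(0,1/4]$ there is $c=c(b,K,\e)>0$ such that the following holds for large $n$. With probability at least $1-e^{-cn}$, the index $n-1$ is good and $V_n\ge n^{(1/2-\e)n}$.
\end{proposition}

\begin{proof}
Put $\gamma=\min\{\delta/L,\ \e/(6L)\}$. Let $\kappa\in(0,\e/2]$ be a small constant, to be chosen, and let $t_0=n-\lfloor\kappa n\rfloor$. We define three events.

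Let $\EE_1$ be the event that $d_t\ge c_0\kappa\sqrt n$ for all $t\le t_0$. By Lemma~\ref{lem: codim}, it fails with probability at most $nKb^{\kappa n/4}$. On $\EE_1$ we have
$$
V_{t_0}\ge(c_0\kappa\sqrt n)^{(1-\kappa)n}\ge n^{(1/2-\kappa)n}.
$$

Let $\EE_2$ be the event that the conclusion of Theorem~\ref{thm: key} holds for every $t\times(t+1)$ submatrix of $A^{[t]}$, for all $t_0\le t<n$. Such a submatrix is specified by a set of at most $\kappa n$ omitted columns. So $\EE_2$ fails with probability at most $(e/\kappa)^{\kappa n}e^{-c_1n}$, which is at most $e^{-c_1n/2}$ for small $\kappa$.

For $t_0\le t<n$ define $u_t$ as follows. If $t$ is not good, let $u_t=0$. If $t$ is good, let $u_t$ be the smallest $m\in\{1,\dots,m_0\}$ with $d_{t+1}>n^{-3Lm}$, and let $u_t=m_0+1$ if there is no such $m$. Then $u_t$ is a function of $A^{[t+1]}$. By \eqref{eq: good}, $\Prob\{u_t>m\mid A^{[t]}\}\le Kb^m$ for all integers $m\ge0$. Hence
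$$
\E\big[b^{-u_t/2}\mid A^{[t]}\big]\le C_0,
$$
where $C_0\ge1$ depends only on $b$ and $K$. Let $\EE_3$ be the event that $\sum_tu_t\le\gamma n$. By successive conditioning and Markov's inequality, $\EE_3$ fails with probability at most $C_0^{\kappa n}b^{\gamma n/2}$. This is at most $b^{\gamma n/4}$ for small $\kappa$. We now fix $\kappa$.

Assume that $\EE_1$, $\EE_2$ and $\EE_3$ all occur. We show by induction that
\begin{equation}\label{eq: induction}
V_t\ge n^{(1/2-\kappa)n-3L(u_{t_0}+\dots+u_{t-1})},\qquad t_0\le t\le n .
\end{equation}
The right side is always at least $n^{(1/2-\e)n}$, because $\kappa+3L\gamma\le\e$. The case $t=t_0$ holds on $\EE_1$. Suppose that \eqref{eq: induction} holds for some $t<n$. Then $A^{[t]}$ has a $t\times t$ minor of modulus at least $2^{-n}n^{n/4}\ge n^{n/8}$. Adjoin any further column to this minor. The event $\EE_2$ shows that $t$ is good. Since $u_t\le\gamma n\le\delta n/L$, we have $u_t\le m_0$, and so $d_{t+1}>n^{-3Lu_t}$. This gives \eqref{eq: induction} for $t+1$.

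The induction shows that $n-1$ is good and that $V_n\ge n^{(1/2-\e)n}$.
\end{proof}

Theorem~\ref{thm: det} is contained in Proposition~\ref{prop: loop}.

\begin{proof}[Proof of Theorem~\ref{thm: dist}]
Admissibility is preserved when the rows are permuted, so we may take $i=n$. Proposition~\ref{prop: loop} with $\e=1/4$, together with \eqref{eq: good}, gives
$$
\Prob\{d_n\le n^{-3Lm}\}\le Kb^m+e^{-cn},\qquad m=0,1,\dots,m_0,
$$
the case $m=0$ being trivial. Take $m=\min\{\lfloor u/(3L)\rfloor,m_0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{s: main}

We use invertibility via distance, as in \cite{RV,LTV}. The next lemma replaces the usual estimate for compressible vectors.

\begin{lemma}\label{lem: comp}
There is $\theta_1>0$ such that, with $s=\lceil\theta_1n\rceil$, the following holds with probability at least $1-e^{-cn}$. For every set $S$ of $s$ rows and every $y\in\C^S$,
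$$
\Big|\sum_{i\in S}y_iA^i\Big|\ge\max_{i\in S}|y_i| .
$$
\end{lemma}

\begin{proof}
It is enough that each row in $S$ be at distance at least $1$ from the span of the other rows in $S$. By Lemma~\ref{lem: codim} with $k=\lceil n/2\rceil$, this fails for some $S$ with probability at most $n\binom nsKb^{n/8}$. Take $\theta_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By increasing $C$ we may assume that $u\ge L+2$. Suppose that the event of Lemma~\ref{lem: comp} occurs and that $\sigma_n(A)\le n^{-u}$. Then there is a unit vector $y$ with $|\sum_iy_iA^i|\le n^{-u}$.

Let $S$ index the $s$ coordinates of $y$ of largest modulus, and let $\rho=\min_{i\in S}|y_i|$. The largest coordinate has modulus at least $n^{-1/2}$, and all rows have norm at most $n^L$. Therefore
$$
n^{-u}\ge\Big|\sum_{i\in S}y_iA^i\Big|-\Big|\sum_{i\notin S}y_iA^i\Big|\ge n^{-1/2}-n^{L+1}\rho ,
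$$
and so $\rho\ge n^{-L-2}$. It follows that
$$
\dist(A^i,H_i)\le n^{-u}/|y_i|\le n^{-(u-L-2)}\quad\text{for all }i\in S .
$$
By Markov's inequality applied to the number of such rows,
$$
\Prob\{\sigma_n(A)\le n^{-u}\}\le e^{-cn}+\frac1s\sum_{i=1}^n\Prob\big\{\dist(A^i,H_i)\le n^{-(u-L-2)}\big\}.
$$
Theorem~\ref{thm: dist} gives the required bound. The statement about singularity is the case $u=n$.
\end{proof}

\section{Proofs of Theorem \ref{thm: eig} and Proposition \ref{prop: past}}\label{s: rest}

\begin{proof}[Proof of Theorem~\ref{thm: eig}]
Let $s_1(z)\ge\dots\ge s_n(z)$ be the singular values of $X_n-zI$. For $\eta\in(0,1)$ put
$$
U_n(z)=\frac1n\sum_j\log s_j(z),\qquad U_n^\eta(z)=\frac1{2n}\sum_j\log\big(s_j(z)^2+\eta^2\big).
$$
Then $U_n\le U_n^\eta$. The function $U_n$ is subharmonic, and $\frac1{2\pi}\Delta U_n$ is the empirical distribution of the eigenvalues. The function $U_n^\eta$ is $(1/\eta)$-Lipschitz. Fix $R\ge1$.

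\medskip
{\bf Step 1. Lattice points.}
Let $z\in n^{-1/2}\OO$ with $|z|\le R+1$. For large $n$ the matrix $A'=A_n-\sqrt n\,zI$ is $(b,K)$-admissible. We claim that with probability $1-o(1)$, uniformly in $z$,
\begin{equation}\label{eq: small sv}
s_n(z)\ge e^{-n^{1/4}},\qquad s_{n-k}(z)^2\ge c(k/n)^3\quad\text{for }\sqrt n\le k<n .
\end{equation}
The first bound follows from Theorem~\ref{thm: main} with $u=n^{1/5}$.

For the second we argue as in \cite{TV10}. Let $l=\lceil k/2\rceil$, and let $B$ consist of the first $n-l$ rows of $A'$. By Lemma~\ref{lem: codim}, each row of $B$ is at distance at least $c_0l/\sqrt n$ from the span of its other rows. This holds for all $k\ge\sqrt n$ at once with probability $1-o(1)$. For a matrix with independent rows in the linear-algebraic sense, the sum of the inverse squares of the singular values equals the sum of the inverse squares of these distances \cite[Lemma A.4]{TV10}. Deleting rows does not increase singular values, so
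$$
\frac k2\,\sigma_{n-k}(A')^{-2}\le\sum_{j=n-k}^{n-l}\sigma_j(B)^{-2}\le\frac{n^2}{c_0^2l^2}.
$$
This proves \eqref{eq: small sv}. On that event,
\begin{equation}\label{eq: lattice gap}
U_n^\eta(z)-U_n(z)\le O(n^{-1/4})+\frac12\int_0^1\log\Big(1+\frac{\eta^2}{cx^3}\Big)dx\le C\eta^{2/3}
\end{equation}
for fixed $\eta$ and large $n$.

\medskip
{\bf Step 2. Integration in $z$.}
Fix $\eta$. For large $n$, cover the disc $\{|w|\le R\}$ by at most $CR^2\eta^{-4}$ discs of radius $\eta^2$ centered at lattice points as in Step 1. With probability $1-o(1)$, \eqref{eq: lattice gap} holds at all the centers. The average of $U_n$ over a disc is at least its value at the center. The average of $U_n^\eta$ exceeds its value at the center by at most $\eta$. Since $U_n^\eta-U_n\ge0$, we conclude that with probability $1-o(1)$,
\begin{equation}\label{eq: L1}
\int_{|w|\le R}(U_n^\eta-U_n)\le CR^2\eta^{2/3}.
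\end{equation}

\medskip
{\bf Step 3. The limit.}
We have $\frac1n\sum_js_j(z)^2\le2K^2+2|z|^2$. Together with the hypothesis, this shows that $U_n^\eta(z)$ converges in probability to $U^\eta(z)=\frac12\int\log(s^2+\eta^2)\,d\nu_z(s)$. The functions $U_n^\eta$ are uniformly bounded on compact sets, so the convergence also holds in $L^1_{\rm loc}$, in probability.

By \eqref{eq: L1}, the integral of $U^\eta-U^{\eta'}$ over $\{|w|\le R\}$ is at most $CR^2\eta^{2/3}$ whenever $\eta'<\eta$. By monotone convergence the same bound holds for $U^\eta-U$. Hence $U$ is locally integrable, and $U_n\to U$ in $L^1_{\rm loc}$, in probability. Taking Laplacians gives convergence of the eigenvalue distributions against smooth compactly supported functions. These distributions are tight, because their second moments are at most $\frac1n\|X_n\|_\HS^2\le K^2$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: past}]
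Let $a>0$ be a small absolute constant, and put
$$
h=\lfloor n/2\rfloor,\qquad l=\lfloor n/4\rfloor,\qquad \lambda=1-\frac a{\log n},\qquad R=\frac{\log n}{8a}.
$$
Fill the first $h$ rows with independent uniform signs. Write them as $(T_1\ T_2)$, where $T_2$ has $l$ columns. With probability $1-o(1)$ we have $\|T_2\|\le C\sqrt n$ and $\sigma_h(T_1)\ge c\sqrt n$; see \cite{LPRT}. If this fails, fill the remaining rows with uniform signs.

Otherwise choose $v=(v',v'')$ orthogonal to the first $h$ rows, with
$$
v''=(1,\lambda,\dots,\lambda^{l-1}),\qquad |v'|\le C|v''|\le C\sqrt{a^{-1}\log n}.
$$
Each remaining row is generated as follows. Its first $n-l$ entries are independent uniform signs, and $S_0$ denotes their inner product with $v'$. If $a$ is small, Hoeffding's inequality gives $|S_0|\le R/2$ with probability at least $1-n^{-2}$. The last entries $\xi_0,\dots,\xi_{l-1}$ are chosen in turn. We let $\xi_r$ have the sign opposite to $S_r$ with probability $3/4$, regarding $0$ as positive, and we put $S_{r+1}=S_r+\lambda^r\xi_r$. This matrix has the required conditional laws.

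The variables $Z_r=\lambda^{-r}S_r$ satisfy $Z_{r+1}=(Z_r+\xi_r)/\lambda$. As long as $|Z_r|\le R$, we have $|Z_{r+1}|\le|Z_r+\xi_r|+1/4$ for large $n$. Note that $e^{1/16}\big(\frac34e^{-1/4}+\frac14e^{1/4}\big)<1$. Considering the cases $|Z_r|\ge1$ and $|Z_r|<1$ separately, we get
$$
\E\big[e^{|Z_{r+1}|/4}\mid\text{the past}\big]\le e^{|Z_r|/4}+2\qquad\text{if }|Z_r|\le R .
$$
Stop the process when $|Z_r|$ first exceeds $R$. Given $|Z_0|\le R/2$, this happens by time $l$ with probability at most $(e^{R/8}+2n)e^{-R/4}$, which is at most $n^{-2}$ for small $a$.

So with probability $1-o(1)$, every row has inner product with $v$ of modulus at most $R\lambda^l$. Since $|v|\ge1$, we obtain $\sigma_n(A)\le\sqrt n\,R\lambda^l\le\exp(-cn/\log n)$.
\end{proof}

\end{document}
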